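# Hierarchical Precoding in Massive MIMO Cellular Networks Is Optimal up to a Square-Root Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** In hierarchical precoding, the channel statistics determine the scheduled users and an outer precoder at each base station (BS). Only an inner precoder follows the local channel state information (CSI). Liu and Lau optimize such a scheme through a deterministic approximation. They state that its solution is optimal up to $O(\nu)$ as the number of antennas $M$ tends to infinity, where $\nu$ is the regularization of the inner precoder. We show that the loss can stay positive as $\nu\to0$. We then give a different deterministic problem, whose solution has a finite-size guarantee against every linear scheme under the same interference and power constraints, including schemes that schedule on global instantaneous CSI. The loss is $O(\sqrt{J\rho}\,\log(2+\rho+\rho M/J))$ nats per cell for all $M$ and all correlation matrices, where $\rho$ is the SNR and $J$ bounds the number of users adjacent to a BS. At fixed SNR and load, the utility gap is therefore $O(M^{-1/2})$, and we prove that this order is exact. For clustered channels, a polynomial-time algorithm attains the bound.

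## I. Introduction

A large array can multiplex the users of its own cell while protecting those of neighboring cells. Coordinating this in every slot requires many pilots and a fast backhaul. Liu and Lau [1] avoid both by factoring each precoder. A statistical outer factor removes inter-cell interference, and a regularized zero-forcing (RZF) inner factor separates the scheduled users. Their Theorem 1 concerns the solution of a deterministic problem $\mathcal P_E$. It states that, as $M\to\infty$, this solution violates the power constraint by $O(\nu)$ and loses $O(\nu)$ in utility. The comparison is with RZF policies whose scheduling and powers are statistical, and no convergence rate is given.

Deterministic equivalents (DEs) for a fixed control were obtained in [2]. Large-system user loading was optimized for zero-forcing in [3] and for RZF in [4]. The simulations in [3] also show that the benefit of opportunistic scheduling shrinks with the system size. For power minimization with prescribed SINR targets, RZF with statistical weights is asymptotically optimal [5], [6]. Long-term and short-term weighted sum-rate designs were compared numerically in [7]. We know of no finite-size bound on the utility that a statistical design loses to channel-dependent scheduling and precoding.

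Three obstacles stand in the way of such a bound.

- **Channel-dependent controls.** A DE for a fixed control says nothing about a control chosen after the channel is seen. A union bound over a fine grid of controls does not give the right order in $M$.
- **Ill-conditioned operating points.** Near full load, and for low-rank correlation matrices, the usual DE estimates are not uniform in the SNR and the load.
- **Combinatorial user selection.** The exact algorithm of [1] examines all $2^K$ sets of the $K$ users in every iteration.

We handle the first two by muting a small random fraction of the users. Theorem 1 gives the resulting bound, and Theorem 2 shows that its order is exact at fixed SNR and load. Theorem 3 gives the algorithm. Section V shows that $\mathcal P_E$ itself has to be replaced. The proofs use adaptive interpolation [12] and chaining with information and transport inequalities, as in [13], [14].

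*Notations:* Logarithms are natural. $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, and $a^+=\max(a,0)$. The positive constants $C,c$ may change from line to line and depend only on the constant $c_0$ below.

## II. System Model

### A. Cellular Network

There are $N$ BSs with $M$ antennas each, and $K$ single-antenna users. BS $n$ serves the set $\mathcal U_n$ and has a set $\overline{\mathcal U}_n$ of neighbor users in other cells. As in [1], all remaining links are neglected. The channel from BS $n$ to user $k$ is $h_{k,n}=\Theta_{k,n}^{1/2}z_{k,n}$, and the noise has unit variance. The matrices $\Theta_{k,n}\succeq0$ are fixed and arbitrary.

**Assumption 1 (Fading).** The vectors $z_{k,n}$ are independent, with zero mean and identity covariance. The law $\mathsf P$ of each satisfies the transport inequality $W_2^2(\mathsf Q,\mathsf P)\le c_0D(\mathsf Q\|\mathsf P)$ for all laws $\mathsf Q$.

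Rayleigh fading satisfies this with $c_0=1$ [10]. The assumption allows dependent entries, but it excludes some i.i.d. laws allowed in [1], such as discrete ones.

Let $P_c>0$ be the power budget of a BS. By rescaling, assume $\|\Theta_{k,n}\|\le1$ for $k\in\mathcal U_n$. Put
$$J=\max_n\big(|\mathcal U_n|+|\overline{\mathcal U}_n|\big),\qquad \rho=\max(1,P_c),$$
$$\mathcal L=\log(2+\rho+\rho M/J),\qquad \Delta=\sqrt{J\rho}\,\mathcal L .$$
For a set $\mathcal S$ of selected users, write $\mathcal S_n=\mathcal S\cap\mathcal U_n$ and $\overline{\mathcal S}_n=\mathcal S\cap\overline{\mathcal U}_n$.

**Definition 1 (Admissible Policy).** An admissible policy chooses $\mathcal S$ and precoders $V_n=[v_k]_{k\in\mathcal S_n}$ as arbitrary randomized functions of all the channels, subject to
$$\Theta_{k,n}V_n=0\quad(k\in\overline{\mathcal S}_n),\qquad \mathrm E\big[\|V_n\|_F^2\,\big|\,\mathcal S\big]\le P_c .$$
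A user $k\in\mathcal S_n$ receives the rate
$$\log\Big(1+\frac{|h_{k,n}^\dagger v_k|^2}{1+\sum_{j\in\mathcal S_n\setminus\{k\}}|h_{k,n}^\dagger v_j|^2}\Big),$$
and unselected users receive zero. The vector of mean rates is denoted by $\bar r$.

Every feasible policy of [1] is admissible, for every $\nu$.

### B. Hierarchical Precoding

Fix $\mathcal S$ and $n$. Let $\Pi_n$ be the orthogonal projector onto the null space of $\sum_{k\in\overline{\mathcal S}_n}\Theta_{k,n}$. For $k\in\mathcal U_n$, put $h_k=\Pi_nh_{k,n}$ and $\Theta_k=\Pi_n\Theta_{k,n}\Pi_n$. For weights $\lambda\ge0$ supported on $\mathcal S_n$, define
$$r_k(\lambda)=\log\Big(1+\lambda_kh_k^\dagger\Big(I+\sum_{j\ne k}\lambda_jh_jh_j^\dagger\Big)^{-1}h_k\Big).$$
We use uplink-downlink duality [8], [9] in the following form.

- **(D1)** The rates of any precoder $V_n=\Pi_nV_n$ are at most $r_k(\lambda)$, for some $\lambda$ with $\|\lambda\|_1\le\|V_n\|_F^2$.
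- **(D2)** For every $\lambda$, suitably scaled beams $(I+\sum_j\lambda_jh_jh_j^\dagger)^{-1}h_k$ achieve the rates $r_k(\lambda)$ with total power at most $\|\lambda\|_1$. The scalings solve a linear system determined by $\lambda$ and the $h_k$.

As in [1], the outer precoder $F_n$ is an orthonormal basis of the range of $\Pi_n\sum_{k\in\mathcal S_n}\Theta_{k,n}$. The beams in (D2) factor as $F_nG_n$, where the inner precoder $G_n$ needs only $\lambda$ and the local effective channels $F_n^\dagger h_{k,n}$. It differs from that of [1] in having user-dependent weights and locally computed scalings, as suggested in [6, Remark 2].

**Definition 2 (Statistical Policy).** A statistical policy $\Omega$ is a law of $(\mathcal S,\lambda)$, with $\lambda$ supported on $\mathcal S$ and $\mathrm E[\sum_{k\in\mathcal U_n}\lambda_k\mid\mathcal S]\le P_c$ for all $n$. The pair is drawn independently of the channels and implemented by (D2).

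Statistical policies are admissible. To *mute* a user is to set its weight to zero. We write $\lambda^\epsilon$ and $\Omega^\epsilon$ for the result of muting each user independently with probability $\epsilon$.

## III. Optimization Formulation and Optimality Gap

**Assumption 2 (Utility).** $U$ is concave, and $U(r)-U(r')\le\omega\sum_k(r_k-r'_k)^+$ for all $r,r'\ge0$.

The utilities $\sum_kw_ku(r_k)$ of [1] qualify, with $\omega=u'(0)\max_kw_k=O(1/K)$. The original problem is
$$\mathcal P:\qquad U^*=\sup\{U(\bar r):\text{admissible policies}\}.$$

> **Challenge 1.** Find a deterministic problem whose solution gives an exactly feasible hierarchical policy, with a bound on its distance from $U^*$ at every system size.

For fixed $\mathcal S$ and $n$, let $e(\lambda)$ be the unique nonnegative solution [2, Theorem 1] of
$$e_k=\operatorname{Tr}\Theta_kT,\qquad T=\Big(I+\sum_j\frac{\lambda_j\Theta_j}{1+\lambda_je_j}\Big)^{-1}.\tag{1}$$
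Put $r_k^\circ(\lambda)=\log(1+\lambda_ke_k(\lambda))$, and let $\bar r^\circ(\Omega)$ be the mean of $r^\circ$ under $\Omega$. The deterministic problem is
$$\mathcal P_D:\qquad U_D^*=\sup_\Omega U_D(\Omega),\qquad U_D(\Omega)=U(\bar r^\circ(\Omega)).$$

We first compare $\mathcal I(\lambda)=\log\det(I+\sum_k\lambda_kh_kh_k^\dagger)$ with
$$\mathcal I^\circ(\lambda)=\min_{T\succ0}\Big\{\operatorname{Tr}T-\log\det T-M+\sum_k\log(1+\lambda_k\operatorname{Tr}\Theta_kT)\Big\}.\tag{2}$$
The minimum is attained, and stationarity shows that the minimizer is the matrix $T$ in (1).

**Lemma 1 (DE of the Log-Determinant).** For every deterministic $\lambda\ge0$,
$$|\mathrm E\,\mathcal I(\lambda)-\mathcal I^\circ(\lambda)|\le C\|\lambda\|_1 .$$

**Lemma 2 (DE of the Rates).** For deterministic $\lambda\ge0$, $\mu_k\in[0,1]$ and $\epsilon\in(0,1)$,
$$\sum_k\mu_k\mathrm E\,r_k(\lambda^\epsilon)\ge(1-\epsilon)\sum_k\mu_kr_k^\circ(\lambda)-C\|\lambda\|_1/\epsilon,\tag{3}$$
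$$\sum_k\mu_k\mathrm E\,r_k^\circ(\lambda^\epsilon)\ge(1-\epsilon)\sum_k\mu_k\mathrm E\,r_k(\lambda)-C\|\lambda\|_1/\epsilon.\tag{4}$$

The next lemma contains the main work.

**Lemma 3 (Value of Instantaneous Control).** Let $\rho\le J$. For every admissible policy with mean rates $\bar r$, and every $\mu\in[0,1]^K$, some statistical policy $\Omega$ satisfies
$$\mu^T\bar r(\Omega)\ge\mu^T\bar r-CN\Delta .$$

The proofs are in Appendices A–C.

**Theorem 1 (Finite-Size Optimality of $\mathcal P_D$).** Let Assumptions 1 and 2 hold, and put $\epsilon=\min(1/2,\sqrt{\rho/J})$. For all $M,N,K,P_c$ and all correlation matrices,

1. $U^*\le U_D^*+C\omega N\Delta$;
2. $U(\bar r(\Omega^\epsilon))\ge U_D(\Omega)-C\omega N\Delta$ for every statistical policy $\Omega$.

Consequently, if $\Omega$ solves $\mathcal P_D$ to within $\tau$, the admissible hierarchical policy $\Omega^\epsilon$ satisfies
$$U^*-U(\bar r(\Omega^\epsilon))\le\tau+C\omega N\sqrt{J\rho}\,\log(2+\rho+\rho M/J).$$

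*Proof.* The mean sum rate of a cell, actual or deterministic, is at most $CJ\mathcal L$. This follows from $\log(1+pg)\le\log(1+pM)+\log(1+g/M)$ and Jensen's inequality. Both claims are therefore trivial when $\rho>J/4$. Otherwise, $\epsilon J\mathcal L+\rho/\epsilon\le C\Delta$.

Average (3) over $\Omega$, with $\mu$ the indicator of $\{k:\bar r_k^\circ(\Omega)>\bar r_k(\Omega^\epsilon)\}$. This gives $\sum_k(\bar r^\circ_k(\Omega)-\bar r_k(\Omega^\epsilon))^+\le CN\Delta$, which proves 2).

Next, fix an admissible $\bar r$. By Lemma 3 and (4), $\inf_\Omega\mu^T(\bar r-\bar r^\circ(\Omega))\le CN\Delta$ for every $\mu\in[0,1]^K$. The vectors $\bar r^\circ(\Omega)$ form a convex set. The minimax theorem thus gives $\inf_\Omega\sum_k(\bar r_k-\bar r_k^\circ(\Omega))^+\le CN\Delta$, which proves 1). ∎

**Remark 1.** In the regime of [1], $N$ and $\rho$ are fixed, $J\asymp K\asymp M$, and $\omega=O(1/K)$. The gap is then $O(M^{-1/2})$, with no floor and no power violation. The theorem needs no clustering, rank condition or bound on individual powers. When $K\asymp NJ$ and $\omega=O(1/K)$, the gap is $O(\sqrt{\rho/J}\,\mathcal L)$ uniformly in $N$.

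**Theorem 2 (Lower Bound).** There are absolute constants $P_0,d_0,c>0$ with the following property. For all integers $G\ge1$ and $d\ge d_0$, there is a Rayleigh fading cell with $M=Gd$, $J=K=6M$, $\rho=GP_0$ and $U(r)=K^{-1}\sum_kr_k$ in which every statistical policy has utility at most $U^*-c\sqrt{\rho/J}$.

The proof is in Appendix D. Theorem 1 is thus sharp up to a constant at bounded SNR and bounded $M/J$. In the family of Theorem 2, its dependence on the SNR is sharp up to a factor $O(\log\rho)$.

## IV. Solution of $\mathcal P_D$

In this section only, we adopt the clustered model of [1]: for each $n$, the matrices $\Theta_{k,n}$ take at most $N_c$ values.

> **Challenge 2.** Solve $\mathcal P_D$ to the accuracy of Theorem 1 without enumerating the user sets.

Choose for each BS $n$ a set $\mathcal C_n$ of protected clusters. Select every user $k$ such that $\Theta_{k,n}\in\mathcal C_n$ for all of its neighbor BSs $n$. This produces at most $2^{NN_c}$ *maximal* sets. Every $\mathcal S$ is contained in a maximal set with the same projectors $\Pi_n$, so these sets suffice.

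Fix a maximal set and a BS, and let $\Theta^{(1)},\dots,\Theta^{(N_c)}$ be the projected cluster matrices. For $t\in\mathbb R_+^{N_c}$, put
$$\hat e_i=\operatorname{Tr}\Theta^{(i)}\Big(I+\sum_jt_j\Theta^{(j)}\Big)^{-1}.$$
Let $q=1/(2JN_c)$. Call $(t,\lambda)$ a *certified pair* if:

- the $t_i$ are multiples of $q$ in $[0,J+2]$;
- the $\lambda_k$ are multiples of $1/(JM)$ in $[0,1]$;
- in each cluster $i$, the numbers $\lambda_k/(1+\lambda_k\hat e_i)$, each rounded up to a multiple of $q/J$, sum to at most $t_i$.

The surrogate rate of user $k$ in cluster $i$ is $\hat r_k=\log(1+\lambda_k\hat e_i)$.

*Algorithm D.* As in [1], the outer loop is a Frank–Wolfe iteration. Start from the zero policy, and repeat the following for $m=0,1,\dots$

1. Put $\mu=\nabla U(\hat r)$, where $\hat r$ is the current mean surrogate rate vector.
2. For each maximal set, BS, vector $t$ and value of $\|\lambda\|_1$, maximize $\sum_k\mu_k\hat r_k$ over certified pairs by dynamic programming. The state consists of the user index, the power used, and the rounded sum in the current cluster.
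3. For each maximal set and BS, find the best mixture of two power levels with mean at most $P_c$. Select the best maximal set.
4. Mix this policy into the current one with weight $2/(m+2)$.

**Theorem 3 (Accuracy and Complexity).** Let $\rho\le J$, and let $U$ satisfy Assumption 2 and have an $L$-Lipschitz gradient. Each iteration takes $2^{NN_c}(JN_c+1)^{O(N_c)}\operatorname{poly}(K,M,N)$ real arithmetic operations. After $m\ge1$ iterations,
$$U_D^*-U_D(\Omega)\le\omega N(\rho+2)+\frac{2LK\log^2(1+M)}{m+2}.$$

The proof is in Appendix E. The first term is $O(\omega N\Delta)$. In the regime of [1], $L=O(1/K)$, so $O(\sqrt M\log^2M)$ iterations give a policy within $O(M^{-1/2})$ of $U^*$ after muting.

## V. An Example for the Earlier Approximation

Take one cell with Rayleigh fading, $M=2d$, $K=4d$, $P_c=1$ and $U(r)=K^{-1}\sum_kr_k$. Let every correlation matrix be the same projector of rank $d$. All the assumptions of [1] hold. We let $d\to\infty$ and then $\nu\to0$.

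When $\beta d$ users are selected, the objective of $\mathcal P_E$ is $(\beta/4)\log(1+\xi/\beta)$, where $\xi>0$ solves $\xi=(1+\beta/(2\nu+\xi))^{-1}$. As $\nu\to0$, $\xi\to(1-\beta)^+$ uniformly on $[0,4]$. The optimal load therefore tends to $1/e$. At this load RZF tends to zero-forcing, and the true utility tends to $1/(4e)<0.092$.

Now select all $4d$ users, and use the RZF precoder of [1] with power coefficients $p_k=3$. Let $H$ be the $d\times4d$ effective channel.

- The mean power is at most $3\,\mathrm E\operatorname{Tr}(HH^\dagger)^{-1}=1$, so this control is feasible in [1].
- Since $\lambda_{\min}(HH^\dagger)/d\to1$, the matrix $H^\dagger(HH^\dagger+M\nu I)^{-1}H$ is within $O(\nu)$ of a uniformly random projector of rank $d$.
- The diagonal entries of that projector tend to $1/4$, and the off-diagonal energy in each row tends to $3/16$.

Each SINR thus tends to $(3/16)/(1+9/16)=3/25$, and the utility tends to $\log(28/25)>0.113$.

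The solution of $\mathcal P_E$ therefore loses more than $0.02$ within the policy class of [1], for all small $\nu$. So [1, Theorem 1] does not hold as stated. The expansion in $\nu$ behind it requires the effective gains to stay away from zero, which fails in an overloaded cell.

## VI. Conclusion

Statistical scheduling and outer precoding, combined with a weighted RZF inner precoder, lose $O(\sqrt{J\rho}\,\mathcal L)$ nats per cell against every admissible linear policy. At fixed SNR and load, the worst-case utility gap is of order exactly $M^{-1/2}$. We have not determined whether the factor $\mathcal L$ can be removed when $\rho$ or $M/J$ is unbounded. The benchmark retains the statistical interference constraint of [1], so it does not include instantaneous nulling of cross links.

## Appendix

We work in one cell, with at most $J$ users. Let $Z=[z_{k,n}]_{k\in\mathcal U_n}$ have columns $z_k$, and put
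$$H=[h_k],\qquad A=[a_k]=H\operatorname{diag}(\lambda)^{1/2},\qquad X=(I+A^\dagger A)^{-1}.$$
The map $Z\mapsto H$ is a contraction in Frobenius norm, and $r_k=-\log X_{kk}$. Define
$$x_k=1-X_{kk},\qquad c_{jk}=\frac{|X_{jk}|^2}{X_{jj}X_{kk}} .$$
The following facts come from Schur complements. In the first two, $j\ne k$.

- **(P1)** $r_k$ is nonincreasing in $\lambda_j$. Muting $j$ raises $r_k$ by $-\log(1-c_{jk})\ge c_{jk}$.
- **(P2)** With $Q=(I+\sum_{l\ne j,k}a_la_l^\dagger)^{-1}$, we have $c_{jk}=|a_j^\dagger Qa_k|^2/[(1+a_j^\dagger Qa_j)(1+a_k^\dagger Qa_k)]$.
- **(P3)** $e^{r_k}=\min_{v_k=1}(\|v\|^2+\|Av\|^2)$. Hence replacing $A$ by $\tilde A$ changes $r_k$ by at most $2\|A-\tilde A\|$.

The transport inequality holds for $Z$ with the same $c_0$. It implies the Poincaré inequality $\operatorname{Var}f\le C\,\mathrm E\|\nabla f\|^2$ and sub-Gaussian tails for Lipschitz functions of $Z$ [11].

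### A. Proof of Lemma 1

Lowering a weight $\lambda_k>1$ to $1$ changes each of $\mathcal I$ and $\mathcal I^\circ$ by at most $\log\lambda_k$. We may therefore assume $0<\lambda_k\le1$.

For nonnegative functions $t_k,u_k$ of $\tau\in[0,1]$, put $y_k=1/\lambda_k+\int_0^\tau u_k$ and
$$Q=\Big(I+\sum_k\Big[\Theta_k\int_0^\tau t_k+\frac{1-\tau}{y_k}h_kh_k^\dagger\Big]\Big)^{-1},$$
$$\phi(\tau)=-\mathrm E\log\det Q+\sum_k\log(\lambda_ky_k).$$
Let $Q_k$ be $Q$ with the term containing $h_k$ removed. Put $g_k=h_k^\dagger Q_kh_k$ and $\hat t_k=1/(y_k+(1-\tau)g_k)\le\lambda_k$. The Sherman–Morrison formula gives
$$\phi'=\sum_k\mathrm E\big[t_k\operatorname{Tr}\Theta_kQ-g_k\hat t_k+u_k\hat t_k\big].$$

We take $t_k=\mathrm E\hat t_k$, and either $u_k=e_k(\lambda)$ or $u_k=1/t_k-1/\lambda_k$. Each choice is an ordinary differential equation with a continuous right side. The right side grows at most linearly, since $1/t_k\le y_k+M$. So a solution exists on $[0,1]$.

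We claim that $\operatorname{Var}g_k\le C\,\mathrm Eg_k$. Given $Q_k$, the gradient of $g_k$ in $z_k$ has squared norm at most $4g_k$. The conditional mean of $g_k$ is $\operatorname{Tr}\Theta_kQ_k$. Its gradient in the other columns has squared norm at most
$$4\operatorname{Tr}(Q_k\Theta_kQ_k\Theta_kQ_k)\le4\operatorname{Tr}\Theta_kQ_k,$$
because $(1-\tau)/y_j\le1$ and $\sum_{j\ne k}(1-\tau)h_jh_j^\dagger/y_j\preceq Q_k^{-1}$. Two applications of the Poincaré inequality prove the claim. It follows that
$$|\operatorname{Cov}(g_k,\hat t_k)|=\frac{(1-\tau)\,\mathrm E[\hat t_k(g_k-\mathrm Eg_k)^2]}{y_k+(1-\tau)\mathrm Eg_k}\le C\lambda_k .$$
Also $0\le\operatorname{Tr}\Theta_k(Q_k-Q)\le1$. Hence $|\phi'-\sum_kt_ku_k|\le C\|\lambda\|_1$.

With bars denoting integrals over $[0,1]$, $\mathrm E\,\mathcal I=\phi(0)$ is therefore within $C\|\lambda\|_1$ of
$$\log\det\Big(I+\sum_k\bar t_k\Theta_k\Big)+\sum_k\big[\log(1+\lambda_k\bar u_k)-\overline{t_ku_k}\,\big].\tag{5}$$

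For the first choice of $u$, apply $\log\det Y\le\operatorname{Tr}TY-\log\det T-M$, with $T$ from (1). This shows that (5) is at most $\mathcal I^\circ$.

For the second choice, $\overline{t_ku_k}=1-\bar t_k/\lambda_k$, and Jensen's inequality gives $1+\lambda_k\bar u_k\ge\lambda_k/\bar t_k$. Take $T=(I+\sum_k\bar t_k\Theta_k)^{-1}$ and use
$$\bar t_k(1/\lambda_k+\operatorname{Tr}\Theta_kT)-1+\log(\lambda_k/\bar t_k)\ge\log(1+\lambda_k\operatorname{Tr}\Theta_kT).$$
Then (5) is at least the objective of (2) at this $T$, hence at least $\mathcal I^\circ$. ∎

### B. Proof of Lemma 2

Write (1) as $e=\mathcal F_\lambda(e)$. The map $\mathcal F_\lambda$ is bounded, nondecreasing in $e$ and nonincreasing in $\lambda$. Iteration and uniqueness show that
$$\mathcal F_\lambda(e')\ge e'\ \Longrightarrow\ e(\lambda)\ge e'.\tag{6}$$
In particular, $e(\lambda)$ is nonincreasing in $\lambda$.

Let $\lambda^{-\mathcal B}$ denote $\lambda$ with the set $\mathcal B$ muted. Since $\lambda_k\Theta_k\preceq\lambda_kI$, the vector $e'=e(\lambda^{-\{k\}})/(1+\lambda_k)$ satisfies the hypothesis of (6). Thus
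$$e(\lambda^{-\{k\}})\le(1+\lambda_k)e(\lambda).\tag{7}$$

Adding the users of $\mathcal B$ one at a time and using (P1) gives
$$\sum_{k\in\mathcal B}r_k(\lambda)\le\mathcal I(\lambda)-\mathcal I(\lambda^{-\mathcal B})\le\sum_{k\in\mathcal B}r_k\big(\lambda^{-(\mathcal B\setminus\{k\})}\big).$$
Next, insert each of the minimizers of (2) for $\lambda$ and $\lambda^{-\mathcal B}$ into the other problem. Together with (7), this gives
$$\sum_{k\in\mathcal B}r^\circ_k(\lambda)\le\mathcal I^\circ(\lambda)-\mathcal I^\circ(\lambda^{-\mathcal B})\le\sum_{k\in\mathcal B}\big[r^\circ_k\big(\lambda^{-(\mathcal B\setminus\{k\})}\big)+\lambda_k\big].$$

Let $\mathcal B$ contain each $k$ independently with probability $\epsilon\mu_k$. Lemma 1 yields
$$\epsilon\sum_k\mu_kr_k^\circ(\lambda)\le\epsilon\sum_k\mu_k\mathrm E\,r_k\big(\lambda^{-(\mathcal B\setminus\{k\})}\big)+C\|\lambda\|_1 .$$
By monotonicity, the last expectation is at most $\mathrm E\,r_k(\lambda^\epsilon)/(1-\epsilon)$. This proves (3). Exchanging the two displayed chains of inequalities proves (4). ∎

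### C. Proof of Lemma 3

#### 1) Reduction to a Lagrangian maximizer

Condition on $\mathcal S$, and define the convex function
$$\varphi(\eta)=\mathrm E\Big[\max_\lambda\Big(\sum_k\mu_kr_k(\lambda)-\eta\|\lambda\|_1\Big)\,\Big|\,\mathcal S\Big].$$
Let $\eta$ minimize $\varphi(\eta)+\eta P_c$ over $\eta\ge\eta_0=\sqrt{J/\rho}$. The one-sided derivatives of $\varphi$ are the negatives of the mean powers of the maximizers of least and greatest power. Randomizing between these two gives a maximizer $\lambda$ with $\mathrm E[\|\lambda\|_1\mid\mathcal S]\le P_c$, and equality holds unless $\eta=\eta_0$.

By (D1), the given policy has weighted sum rate at most $\varphi(\eta)+\eta P_c$. So using this $\lambda$ loses at most $\eta_0P_c\le\sqrt{J\rho}$.

For $\lambda_j>0$, put $\xi_j=\sum_{k\ne j}\mu_kc_{jk}$. Stationarity in $\lambda_j$, and comparison with muting $j$, give
$$\eta\lambda_j=\mu_jx_j-(1-x_j)\xi_j,\qquad \xi_j\le\mu_jr_j-\eta\lambda_j .$$
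Hence $x_j\eta\lambda_j\ge\mu_j[x_j+(1-x_j)\log(1-x_j)]\ge\mu_jx_j^2/2$. Therefore $\mu_jx_j/2\le\eta\lambda_j\le1$, and in every realization
$$\max_j\lambda_j\le\sqrt{\rho/J},\qquad \big(\max_j\lambda_j\big)\sum_k\mu_kx_k\le2\|\lambda\|_1 .\tag{8}$$
Moreover, muting any set of users cannot increase $\sum_k\mu_kr_k$, because it reduces the power.

#### 2) A coarse description of the control

We now remove the conditioning on $\mathcal S$. Let $H_0=[h_{k,n}]_{k\in\mathcal U_n}$, so that $\|H\|\le\|H_0\|$. A net argument gives $\Pr(\|H_0\|>t)\le e^{-ct^2}$ for $t\ge C\sqrt{J+M}$. Put $\delta=1/(C_1\sqrt{J+M})$, with a large constant $C_1\ge1$. Then
$$\psi(Z)=J\|H_0\|\,1(\delta\|H_0\|>1/40)$$
satisfies $\mathrm E\psi\le C$.

Let $s_k=\sqrt{\lambda_k}$, $b_k=\delta\lfloor s_k/\delta\rfloor$ and $\mathcal T=\{k:x_k\ge1/2\}$. The coarse description is $w=(\overline{\mathcal S}_n,\mathcal T,b)$. It determines the projected matrices $\Theta_k$. Write $\mathrm E_w$ for expectation given $w$, and define
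$$\ell=\max_k(b_k+\delta)^2,\qquad \rho_w=2+\sum_k(b_k+\delta)^2,\qquad \chi=\mathrm E_w\sum_k\mu_kx_k,$$
$$D_w=J+\log\frac1{\Pr(w)},\qquad \Delta_w=\sqrt{D_w\rho_w\log\rho_w}+\ell D_w+\mathrm E_w\psi .$$
By (8) and the power constraint,
$$\ell\le4\sqrt{\rho/J}\le4,\qquad \ell\chi\le4\rho_w,\qquad \mathrm E\rho_w\le6\rho .$$

We claim that $\mathrm E\Delta_w\le C\Delta$. The numbers
$$\pi(w)=4^{-J}\prod_k\frac1{(1+b_k/\delta)(2+b_k/\delta)}$$
sum to at most one. Hence $Y=(\log(\pi(w)/\Pr(w)))^+$ satisfies $\Pr(Y>t)\le e^{-t}$. By concavity,
$$D_w\le CJ\mathcal L_w+Y,\qquad \mathcal L_w=\log(2+\rho_w+\rho_wM/J).$$
Since $\mathcal L_w\le\mathcal L+\log(1+\rho_w/\rho)$, we have $\mathrm E\mathcal L_w^2\le C\mathcal L^2$. Thus $\mathrm ED_w\le CJ\mathcal L$ and $\mathrm E[D_w\log\rho_w]\le CJ\mathcal L^2$. The claim follows from the Cauchy–Schwarz inequality.

It now suffices to find muting probabilities, depending on $w$, such that
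$$\mathrm E_w\sum_k\mu_kr_k(\lambda^{\rm muted},\tilde Z)\ge\mathrm E_w\sum_k\mu_kr_k(\lambda,Z)-C\Delta_w,\tag{9}$$
where $\tilde Z$ is an independent copy of $Z$. Indeed, the joint law of $\mathcal S$ and the muted weights of all cells is then the required statistical policy.

We will use the following coupling. Given an event $\mathcal E$, the law of $Z$ has relative entropy at most $\log(1/\Pr(\mathcal E))$. So on $\mathcal E$, it can be coupled to a matrix $\tilde Z$ with the unconditioned law so that
$$\mathrm E\big[\|Z-\tilde Z\|_F^2\mid\mathcal E\big]\le c_0\log(1/\Pr(\mathcal E)).\tag{10}$$

#### 3) Comparison of two channels

Fix $w$, delete any fixed set of muted users, and let $\mathcal Q=\prod_k[b_k,b_k+\delta]$. For $0\le m_k\le\mu_k$, put $f(s,Z)=\sum_km_kr_k(s^2,Z)$, where the square is taken entrywise.

**Lemma 4.** Let $u,\tilde u\in\mathcal Q$. Let $X,x_k,c_{jk}$ refer to $(u^2,Z)$, and let $\tilde X,\tilde c_{jk}$ refer to $(\tilde u^2,\tilde Z)$. Suppose that $\delta\|H\|\le1/40$ and $\delta\|\tilde H\|\le1/40$. Put
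$$d=\|Z-\tilde Z\|_F,\qquad \Xi=\sum_{j\ne k}\mu_j\mu_k\sqrt{c_{jk}\tilde c_{jk}} .$$
Then $g(s)=f(s,Z)-f(s,\tilde Z)$ extends analytically to the complex vectors within coordinatewise distance $\delta$ of $\mathcal Q$, and there
$$|g(s)|\le\Lambda:=Cd\Big(\rho_w+\ell\sum_k\mu_kx_k+\ell\,\Xi\Big)^{1/2}+C\ell d^2 .$$

*Proof.* Let $S=\operatorname{diag}(s)$ and $X(s)=(I+SH^\dagger HS)^{-1}$. The matrices $HS$ and $SH^\dagger$ are within $1/20$ of $A$ and $A^\dagger$, where $A=H\operatorname{diag}(u)$. Since $\|AX^{1/2}\|\le1$ and $\|X\|\le1$,
$$X(s)=X^{1/2}R\,X^{1/2},\qquad \|R-I\|\le\tfrac18,\qquad \|HSX^{1/2}\|,\ \|X^{1/2}SH^\dagger\|\le\tfrac{21}{20}.$$
The same bounds hold with tildes. In particular, $|X_{kk}(s)/X_{kk}-1|\le1/8$, so the logarithms are analytic.

We have $g(s)=\operatorname{Tr}\Gamma(\tilde X(s)-X(s))$, where $\Gamma$ is diagonal and
$$\Gamma_{kk}=m_k\int_0^1\frac{dt}{(1-t)X_{kk}(s)+t\tilde X_{kk}(s)},\qquad |\Gamma_{kk}|\le\frac{8\mu_k}{7\sqrt{X_{kk}\tilde X_{kk}}}.$$
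The last bound holds because the logarithmic mean is at least the geometric mean. The resolvent identity reads
$$\tilde X(s)-X(s)=\tilde X(s)S\big[(H-\tilde H)^\dagger H+\tilde H^\dagger(H-\tilde H)\big]SX(s).\tag{11}$$

Let $\mathcal B=\{k:\min(X_{kk},\tilde X_{kk})<1/4\}$. Split $\Gamma=\Gamma_1+\Gamma_2$, with $\Gamma_2$ supported on $\mathcal B$ and $\Gamma_1$ on its complement. Then $\|\Gamma_1\|\le5$, and (11) gives
$$|g(s)|\le Cd\Big(\|S\|_F+\|S\|\,\|X^{1/2}\Gamma_2\tilde X^{1/2}\|_F\Big).$$
Here $\|S\|_F^2\le4\rho_w$ and $\|S\|^2\le4\ell$. Also
$$\|X^{1/2}\Gamma_2\tilde X^{1/2}\|_F^2\le\sum_{j,k\in\mathcal B}|\Gamma_{jj}\Gamma_{kk}X_{jk}\tilde X_{kj}|\le C\Big(\Xi+\sum_{k\in\mathcal B}\mu_k\Big).$$

It remains to bound the last sum. Users with $x_k\ge1/2$ contribute at most $2\sum_k\mu_kx_k$. Every other $k\in\mathcal B$ has $X_{kk}>1/2$ and $\tilde X_{kk}(u)<9/32$. By (11), $\|\tilde X(u)-X(u)\|_F^2\le C\ell d^2$. So there are at most $C\ell d^2$ such users. ∎

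#### 4) Muting probabilities

Put $\gamma_k=b_k^2\operatorname{Tr}\Theta_k$ and $\mathcal H=\{k\in\mathcal T:\gamma_k>\rho_w^3\}$. Let $\alpha_k=(\rho_w^3/\gamma_k)^{1/4}$ for $k\in\mathcal H$, and $\alpha_k=1$ otherwise. For $0\le\epsilon\le1/2$, mute the users independently with probabilities $\epsilon\alpha_k$.

Let $R_k(\epsilon)$ be the mean rate of user $k$ on the channel $Z$, given $w$ and given that $k$ is not muted. In the muted system, put
$$\Phi(\epsilon)=\mathrm E_w\sum_{j\ne k}\alpha_j\mu_kc_{jk}.$$
Define $\tilde R_k$ and $\tilde\Phi$ in the same way on an independent channel $\tilde Z$. Differentiating in the muting probabilities and using (P1) gives
$$R_k'(\epsilon)\ge\mathrm E_w\sum_{j\ne k}\alpha_jc_{jk},\tag{12}$$
and likewise with tildes.

Let $\kappa=\chi+\sum_k\alpha_k\mu_kR_k(0)+2\Delta_w$. We show that
$$\ell D_w\kappa\le C\Delta_w^2.\tag{13}$$
For $k\notin\mathcal T$, we have $r_k\le2x_k$. For $k\in\mathcal T$, apply the coupling (10) given $w$ to
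$$r_k\le\log\big(1+2(b_k+\delta)^2\|\tilde h_k\|^2\big)+2\ell\|z_k-\tilde z_k\|^2 .$$
The first term has mean at most $\log(5+4\gamma_k)$, and $\alpha_k\log(5+4\gamma_k)\le C\log\rho_w$. Since $\sum_{k\in\mathcal T}\mu_k\le2\chi$, we obtain
$$\sum_k\alpha_k\mu_kR_k(0)\le C\chi\log\rho_w+C\ell D_w .$$
Together with $\ell\chi\le4\rho_w$, this proves (13).

Muting cannot increase the weighted sum rate on $Z$. Thus $\sum_k(1-\epsilon\alpha_k)\mu_kR_k(\epsilon)\le\sum_k\mu_kR_k(0)$, which gives $\sum_k\mu_k(R_k(\epsilon)-R_k(0))\le2\epsilon\kappa$. By (12), and since $x_k=1-e^{-r_k}$,
$$\int_0^\epsilon\Phi\le2\epsilon\kappa,\qquad \mathrm E_w\sum_k\mu_kx_k\le2\kappa\quad\text{in the muted system}.\tag{14}$$

Now take $u=s$ in Lemma 4. Take $\tilde u$ to be an independent draw from the law of $s$ given $w$. However $\tilde Z$ is coupled to $Z$, we claim that
$$\mathrm E_w\Xi\le C\sqrt{\Phi(\tilde\Phi+\kappa)}.\tag{15}$$
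Pairs with an index outside $\mathcal H$ contribute at most $2\sqrt{\Phi\tilde\Phi}$, by symmetry and Cauchy–Schwarz.

For an unmuted $j\in\mathcal H$, apply (P2) at $(\tilde u^2,\tilde Z)$, conditionally on $\tilde u$ and the muted set. It gives $\tilde c_{jk}=|v^\dagger a_j|^2/(1+a_j^\dagger Qa_j)$, where $v$ is independent of $a_j$ and $\|v\|\le1$. We use three estimates:

- $\mathrm E|v^\dagger a_j|^4\le C(b_j+\delta)^4$, by the sub-Gaussian tails.
- $\Pr(\|a_j\|^2<\gamma_j/2)\le C/\gamma_j$, by the Poincaré and Chebyshev inequalities.
- $1/(a_j^\dagger Qa_j)\le a_j^\dagger Q^{-1}a_j/\|a_j\|^4$, whose mean given $a_j$ is at most $\rho_w/\|a_j\|^2$.

The last two give $\mathrm E(1+a_j^\dagger Qa_j)^{-2}\le C\rho_w/\gamma_j$. Hence $\mathrm E_w\tilde c_{jk}\le C(b_j+\delta)^2\sqrt{\rho_w/\gamma_j}$, and so $\sum_{j\in\mathcal H\setminus\{k\}}\mathrm E_w\tilde c_{jk}/\alpha_j\le C$. By Cauchy–Schwarz, pairs inside $\mathcal H$ contribute at most $C(\Phi\sum_{k\in\mathcal H}\mu_k)^{1/2}\le C\sqrt{\Phi\kappa}$. This proves (15).

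#### 5) Chaining

Let $s^{(i)}$ be $s$ rounded down to multiples of $2^{-i}\delta$, so that $s^{(0)}=b$. By (P3), $f(s,\cdot)$ is the sum of the increments
$$f_0=f(s^{(0)},\cdot),\qquad f_i=f(s^{(i)},\cdot)-f(s^{(i-1)},\cdot),$$
with convergence in mean.

For each $i$, use (10) given $(w,s^{(i)})$. The resulting $\tilde Z$ is independent of $(w,s^{(i)})$. Since $s^{(i)}$ takes at most $2^{iJ}$ values given $w$, we have $\mathrm E_wd^2\le C(i+1)D_w$.

If $\delta\|H_0\|$ and $\delta\|\tilde H_0\|$ are at most $1/40$, Lemma 4 and Cauchy's estimate give $|f_i(Z)-f_i(\tilde Z)|\le2^{-i}\Lambda$. Otherwise, (P3) gives the bound $C2^{-i}(\psi(Z)+\psi(\tilde Z))$.

Take expectations, including over the muted set, and sum over $i$. Let $0\le\hat\mu_k\le(1-\epsilon\alpha_k)\mu_k$, and choose $m_k=\hat\mu_k/(1-\epsilon\alpha_k)$. Then Cauchy–Schwarz and (13)–(15) yield
$$\sum_k\hat\mu_k\big(R_k(\epsilon)-\tilde R_k(\epsilon)\big)\le C_2\Delta_w+C_2\sqrt{\ell D_w}\,\big[\Phi(\tilde\Phi+\kappa)\big]^{1/4},\tag{16}$$
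where $C_2$ depends only on $c_0$.

#### 6) A differential inequality

Put $\epsilon_0=\Delta_w/\kappa\le1/2$ and $\hat\mu_k=(1-\epsilon_0\alpha_k)\mu_k$. On $[0,\epsilon_0]$, define
$$v(\epsilon)=\sum_k\hat\mu_k\big(R_k(0)-\tilde R_k(\epsilon)\big),\qquad v_0=v(\epsilon_0).$$
By (12), $-v'\ge\tilde\Phi/2$, and $v$ is at most the left side of (16).

Suppose that $v_0>2C_2\Delta_w$. Then $v\ge v_0$ on the whole interval, and (16) gives
$$1\le C\ell D_w\sqrt\Phi\,\sqrt{(\kappa-v')/v^4}.$$
Integrating, and using Cauchy–Schwarz and (14), we get
$$\epsilon_0^2\le C(\ell D_w)^2\,\epsilon_0\kappa\,\big(\epsilon_0\kappa\,v_0^{-4}+v_0^{-3}\big).$$
By (13), this implies $1\le C[(\Delta_w/v_0)^4+(\Delta_w/v_0)^3]$. So $v_0\le C\Delta_w$ in every case.

With muting probabilities $\epsilon_0\alpha_k$, the left side of (9) equals
$$\sum_k\hat\mu_k\tilde R_k(\epsilon_0)\ge\sum_k\mu_kR_k(0)-\epsilon_0\kappa-v_0\ge\sum_k\mu_kR_k(0)-C\Delta_w .$$
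This proves (9), and hence Lemma 3. ∎

### D. Proof of Theorem 2

Split $\mathbb C^M$ into $G$ orthogonal blocks of dimension $d\ge3$. Give each block $6d$ users whose correlation matrix is its projector. Let $\Psi(P)$ be the supremum of the mean sum rate in one block over statistical policies with mean power at most $P$. This function is concave, so the statistical optimum of the cell is $G\Psi(P_0)$. It suffices to gain $c\sqrt d$ in one block.

Zero-forcing to $\lceil d/2\rceil$ users, the inequality $\sum_kr_k\le\mathcal I$, and Jensen's inequality give
$$(d/2)\log(P/2)\le\Psi(P)\le d\log(1+P)\qquad(P\ge2).$$
Fix absolute constants $P_0,P_1$ such that $\Psi(P_0)\ge8d$ and $\Psi(P_1)\ge\Psi(P_0)+2d$. Take a statistical policy with mean power at most $P_0$ and sum rate at least $\Psi(P_0)-1$.

*The weights are uneven.* Sort them in decreasing order, and let $\lambda_*$ be the $(3d)$-th. Put
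$$\sigma=\sum_{k\le3d}\lambda_k-\sum_{k>3d}\lambda_k=\sum_k|\lambda_k-\lambda_*| .$$
Each user has at least $3d-1$ interferers of weight at least $\lambda_*$. The mean of an inverse Wishart matrix therefore gives
$$\mathrm E[r_k\mid\lambda]\le\lambda_k\min\Big\{d,\frac{d}{(2d-1)\lambda_*}\Big\}.$$
The conditional sum rate is thus at most $6d+d\sigma$. Hence $\mathrm E\sigma\ge1$.

*Instantaneous CSI saves power.* Pair each user in the upper half with one in the lower half. For a pair with weights $\lambda_1\ge\lambda_2$, let $y=\|h_1\|^2/\|h_2\|^2$. When $y<1$, give user 2 the weight $\lambda_1y$ and user 1 the weight $\lambda_2/y$.

This exchanges the norms of $a_1$ and $a_2$. The channel directions are i.i.d. and independent of the norms, so the mean sum rate is unchanged. The power changes by
$$-(\lambda_1-\lambda_2)(1-y)+\lambda_2(y+1/y-2).$$
We have $\mathrm E(y+1/y-2)=2/(d-1)$, and the central limit theorem gives $\mathrm E(1-y)^+\ge c/\sqrt d$. For large $d$, the total mean saving is therefore at least $c_1/\sqrt d$, for an absolute constant $c_1\in(0,1)$.

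With probability $c_1/(P_1\sqrt d)$, use instead a policy of power $P_1$ and sum rate at least $\Psi(P_0)+d$. The mixture is admissible, with all users always selected. Its sum rate is at least $\Psi(P_0)+c_1\sqrt d/P_1-1$. ∎

### E. Proof of Theorem 3

A certified pair satisfies $\mathcal F_\lambda(\hat e)\ge\hat e$. By (6), $\hat r\le r^\circ(\lambda)$.

Conversely, take any $\lambda$. Cap its entries at $1$ and round them down to the grid. This can only increase $e$, and it lowers $r^\circ_k$ by at most $\lambda_k+1/J$.

For the rounded weights, let $t_i^*\le J$ be the sum of $\lambda_k/(1+\lambda_ke_k)$ over cluster $i$. Choose a multiple $t_i$ of $q$ such that
$$q\le t_i-(1+1/J)t_i^*\le2q .$$
Then $I+\sum_it_i\Theta^{(i)}\preceq(1+1/J)T^{-1}$, so $\hat e\ge e/(1+1/J)$. It follows that the pair is certified and that $\hat r_k\ge r_k^\circ-1/J$. The optimum over surrogate rates is therefore at least $U_D^*-\omega N(\rho+2)$.

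The mean surrogate rate vectors form a polytope whose squared diameter is at most $K\log^2(1+M)$. Steps 2 and 3 maximize a linear function over it exactly. The Frank–Wolfe error after $m\ge1$ steps is at most $2L\,\mathrm{diam}^2/(m+2)$ [15, Theorem 1], which gives the stated accuracy.

There are at most $2^{NN_c}$ maximal sets and $(JN_c+1)^{O(N_c)}$ vectors $t$. Each dynamic program has polynomially many states. This gives the operation count. ∎
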